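\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\title{The energy of interacting N\'eel walls to all orders\\ and the formation of clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nonlocal one-dimensional model for N\'eel walls with a small parameter $\eps$. Ignat and Moser found the first two terms in the logarithmic expansion of the minimal energy of $N$ walls at given positions. We show that this energy is given by a maximisation problem in $N$ real variables, up to a remainder of the sharp order $\eps/|\log\eps|$, and we compute the leading part of the remainder. The estimates are uniform down to wall distances $\eps^{1-\sigma}$. They give the expansion to all orders and determine the core energy up to one universal constant. For a prescribed winding number, we prove that the phase is strictly monotone and we find the leading order energy for every wall angle. Beyond a critical angle, the walls form a cluster whose size is an explicit power of the core width.
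\end{abstract}

\section{Introduction}

A N\'eel wall is a transition layer in a thin ferromagnetic film. It has a narrow core and two logarithmic tails, through which it acts on other walls over long distances. The strength of this interaction was determined to leading order by Ignat and Moser \cite{IM16}. The natural expansion parameter is only logarithmically small, however, and for walls that are close together all terms of the expansion can be of the same size. In this paper we sum the whole expansion. The idea is to give each wall an unknown charge, which determines both the slope of its tails and the width of its core.

\subsection{The model}

\paragraph{The magnetisation}
Fix $\alpha\in(0,\pi)$ and write $c=\cos\alpha$. We consider maps $m=(\cos\varphi,\sin\varphi)\in W^{1,2}((-1,1);\mathbb{S}^1)$ with $m_1(\pm1)=c$. We write $f=m_1$ and extend $f$ by $c$ to $\R$.

\paragraph{The energy}
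For $\eps>0$, the sum of the exchange energy and the magnetostatic energy is
\[
E_\eps(m)=\frac\eps2\int_{-1}^1|m'|^2\,dx+\frac12[f]^2,\qquad
[f]^2=\frac1{2\pi}\int_\R\int_\R\frac{(f(x)-f(y))^2}{(x-y)^2}\,dx\,dy .
\]

\paragraph{N\'eel walls}
A wall is a point where $f=\pm1$. Let $A_N$ be the set of all $a\in\R^N$ with $-1<a_1<\dots<a_N<1$. For $a\in A_N$ and $d\in\{\pm1\}^N$, let $M(a,d)$ consist of the maps $m$ as above with $f(a_n)=d_n$ for all $n$. Set
\[
\gamma_n=d_n-c,\qquad \rho=\rho(a)=\tfrac12\min\{2+2a_1,\,a_2-a_1,\dots,a_N-a_{N-1},\,2-2a_N\}.
\]
The tails are described by the function
\[
\mu(x,y)=g(x,y)-\log|x-y|,\qquad g(x,y)=\log\left(1-xy+\sqrt{(1-x^2)(1-y^2)}\right),
\]
and by the matrix $G=G(a)$ with $G_{nk}=\mu(a_n,a_k)$ for $n\ne k$ and $G_{nn}=\log(2-2a_n^2)$. With $\delta=\eps\log\frac1\eps$, the main theorem of \cite{IM16} says that for fixed $a$ and $d$,
\begin{equation}\label{IM}
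\inf_{M(a,d)}E_\eps=\frac{\pi|\gamma|^2}{2\log\frac1\delta}+\frac{\sum_ne(d_n)-\frac\pi2\gamma\cdot G\gamma+o(1)}{(\log\frac1\delta)^2}.
\end{equation}
The core energies $e(\pm1)$ are defined there as limits, and their dependence on $\alpha$ is not determined.

\begin{question}
What is the remainder in \eqref{IM}, and what takes the place of this formula when the walls approach each other as $\eps\searrow0$?
\end{question}

\subsection{Motivation}

Suppose that we prescribe the boundary values of $\varphi$ instead of the positions of the walls. If $|c|$ is small enough, then the walls of a minimiser stay apart and their positions are governed by \eqref{IM}; this is proved in \cite{IM22}. Beyond a critical value of $|c|$, also found in \cite{IM22}, the function $-\gamma\cdot G\gamma$ is unbounded from below. Ignat and Moser suggest that several walls may then collapse to a point. To decide this, we need a formula that remains valid during the collapse.

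\subsection{Main results}

We first describe the core. Let $w_*(x)=\frac12\log(1+x^2)$ and $V_*(x)=1/(1+x^2)$. The magnetostatic energy of a profile $w$ with logarithmic growth is renormalised as
\[
S(w)=\frac12[w-w_*]^2-\int_\R V_*(w-w_*)\,dx-\frac\pi2\log2 .
\]
Let $X$ be the set of even, nonnegative $\psi\in W^{1,2}_\loc(\R)$ with $\psi(0)=0$, $\psi'\in L^2(\R)$, and $[\psi^2-w_*]<\infty$. Define
\begin{equation}\label{kappa}
\kappa(q)=-\frac2\pi\inf_{\psi\in X}\left(\int_\R\frac{(\psi')^2}{\max\{1-\frac q2\psi^2,\,q\}}\,dx+S(\psi^2)\right),\qquad0\le q\le1 .
\end{equation}
This bounded function is universal: it involves none of $\eps,\alpha,a,d$. Now set
\begin{equation}\label{D}
\D(q)=\pi\gamma\cdot q-\frac\pi2q\cdot Gq-\frac\pi2\sum_{n=1}^Nq_n^2\left(\log\frac{|q_n|}\eps+\kappa(|q_n|)\right),\qquad
F_\eps(a,d)=\sup_{q\in[-1,1]^N}\D(q).
\end{equation}
Our large parameter is the number $\Lambda>0$ with
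\[
\Lambda e^\Lambda=1/\eps .
\]
It satisfies $\Lambda-\log\frac1\delta\to0$ as $\eps\searrow0$.

\begin{theorem}\label{main}
Let $\sigma\in(0,1)$. There exist $C,\eps_0>0$, depending only on $\alpha$, $N$, and $\sigma$, with the following property. If $\eps\le\eps_0$, $d\in\{\pm1\}^N$, and $a\in A_N$ with $\rho(a)\ge\eps^{1-\sigma}$, then
\[
\left|\inf_{M(a,d)}E_\eps-F_\eps(a,d)-B_\eps(a,d)\right|\le\frac{C\eps}{\rho\Lambda^2}.
\]
Here, with $q^0=(\Lambda I+G)^{-1}\gamma$,
\[
B_\eps(a,d)=\frac{\eps\log(\rho/\eps)}{4\sin^2\alpha}\sum_\pm\left(\sum_{n=1}^Nq_n^0\sqrt{\frac{1\pm a_n}{1\mp a_n}}\right)^2\le\frac{C\eps}{\rho\Lambda}.
\]
\end{theorem}

The terms have the following meaning.
\begin{description}
\item[Tails.] Away from the walls, $f\approx c+\sum_nq_n\mu(\cdot,a_n)$. The charges $q_n$ interact through $G$.
\item[Cores.] The core at $a_n$ has the width $\eps/|q_n|$. It enters through the last sum in \eqref{D}.
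\item[Boundary layers.] The tails have square root singularities at $\pm1$, and $B_\eps$ is the resulting exchange energy.
\end{description}
For fixed $a$, the difference between the energy and $F_\eps$ is thus $O(\eps/\Lambda)$. No other choice of $\kappa$ can improve this order. Indeed, for $N=1$, the number $F_\eps$ depends on $\eps$ and $a_1$ only through $\eps/(1-a_1^2)$, while $B_\eps$ is asymptotic to a positive multiple of $(1+a_1^2)\eps/((1-a_1^2)\Lambda)$.

\begin{theorem}\label{expansion}
The function $\kappa$ has an asymptotic series $\sum_{i\ge0}\kappa_iq^i$ as $q\searrow0$. There are functions $\W_i(a,d)$, polynomial in the entries of $G$, such that for every $k\ge1$,
\[
\inf_{M(a,d)}E_\eps=\sum_{i=1}^k\frac{\W_i(a,d)}{\Lambda^i}+O\left(\frac1{\Lambda^{k+1}}\right),
\]
locally uniformly in $a\in A_N$. The first three are $\W_1=\frac\pi2|\gamma|^2$ and
\begin{align*}
\W_2&=-\frac\pi2\gamma\cdot G\gamma-\frac\pi2\sum_{n=1}^N\gamma_n^2(\log|\gamma_n|+\kappa_0),\\
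\W_3&=\frac\pi2\sum_{n=1}^N\left(\left((G\gamma)_n+\gamma_n\left(\log|\gamma_n|+\kappa_0+\tfrac12\right)\right)^2-\kappa_1|\gamma_n|^3\right).
\end{align*}
Here $\kappa_0=\kappa(0)$ and $\kappa_1=-\frac1\pi\int_\R(\psi_0\psi_0')^2\,dx$, where $\psi_0$ is the unique minimiser in \eqref{kappa} for $q=0$. In particular, the core energies in \eqref{IM} are
\[
e(\pm1)=-\frac\pi2(1\mp\cos\alpha)^2\left(\log(1\mp\cos\alpha)+\kappa_0\right).
\]
\end{theorem}

Note that $\W_3$ contains interactions of three walls. We turn to prescribed boundary values of $\varphi$. Whether minimisers have a monotone phase is left open in \cite[Section 1.2]{IM16}. The answer is yes, even for critical points.

\begin{theorem}\label{monotone}
Let $\eps>0$. Suppose that $\varphi\in W^{1,2}(-1,1)$, with $\cos\varphi(\pm1)=c$, is a critical point of $E_\eps$ for compactly supported variations. Then $\varphi$ is constant or $\varphi'$ has no zero in $(-1,1)$.
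\end{theorem}

Fix $\varphi_-<\varphi_+$ in $2\pi\Z\pm\alpha$. Let $d_1,\dots,d_N$ be the cosines of the successive multiples of $\pi$ between them. By Theorem \ref{monotone}, a minimiser with $\varphi(\pm1)=\varphi_\pm$ has exactly $N$ walls, with these alternating signs. We call a wall \emph{large} if $d_n=-1$ in the case $c\ge0$, or if $d_n=1$ in the case $c<0$. Let $\ell$ be the number of large walls. Set
\[
\omega=\max\left\{|\cos\alpha|-\frac1{1+\sqrt{2\ell}},\,0\right\}\quad\text{if }\ell\ge2,\qquad\omega=0\quad\text{if }\ell\le1.
\]

\begin{theorem}\label{cluster}
For every $\alpha\in(0,\pi)$,
\[
\min_{\varphi(\pm1)=\varphi_\pm}E_\eps=\frac\pi{2\Lambda}\left(|\gamma|^2-2(\ell-1)\omega^2\right)+O\left(\frac1{\Lambda^2}\right).
\]
If $\omega>0$, then there exists $C>0$ such that for small $\eps$, every minimiser has the following structure. From the first to the last large wall, the distances between consecutive walls lie in $[\delta^\beta/C,\,C\delta^\beta]$, where
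\[
\beta=\frac\omega{\omega+\sqrt{2\ell}}.
\]
All other distances between consecutive points of $\{-1,a_1,\dots,a_N,1\}$ are at least $1/C$.
\end{theorem}

For winding number $\ell\ge1$, we have $N=2\ell$, and the leading term is $\pi(\ell(1+c^2)-(\ell-1)\omega^2)/\Lambda$.

We have no closed form for $\kappa_0$, and we do not treat $\alpha\in\{0,\pi\}$. Theorem \ref{main} also leaves out distances of size $\eps^{1-o(1)}$. For alternating signs, such distances are incompatible with an energy of order $1/\Lambda$ (Lemma \ref{separation}), but for neighbours of equal sign they can occur.

\subsection{Comparison with earlier work}

The first term in \eqref{IM} is due to DeSimone, Kohn, M\"uller, and Otto \cite{DKMO}, and the logarithmic tails were analysed by Melcher \cite{Me}. In \cite{IM22}, formula \eqref{IM} is turned into a $\Gamma$-convergence result and extended to a model with anisotropy. To our knowledge, no result beyond the second order was available. The critical value of $|c|$ in Theorem \ref{cluster} is the one from \cite{IM22}, and below it the theorem adds nothing to that paper. What is new is the energy above the critical value, the collapse, and its rate.

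It is noted in \cite{IM22}, on the basis of \cite{IM17}, that minimisers have no superfluous walls. For a single wall, monotonicity follows by rearrangement \cite{Me,CM}. Our proof of Theorem \ref{monotone} is in the spirit of the Modica type estimate of Cabr\'e and Sol\`a-Morales \cite{CS}. It does not settle the corresponding question with anisotropy \cite{IM19}.

Summing a logarithmic series by means of an auxiliary problem is an established technique in matched asymptotics; see Ward, Henshaw, and Keller \cite{WHK}. Convexity in $m_1$, duality, and the gluing of cores into tails are already used in \cite{IM16}. Here we combine them in an exact identity that gives the upper and the lower bound together.

\subsection{Notation}

We write $[\cdot,\cdot]$ for the bilinear form belonging to $[\cdot]^2$. The associated operator is $|D|=H\frac d{dx}$, where $H$ is the Hilbert transform. The mean of $u$ over an interval $I$ is $u_I$, and $\log*u$ is the convolution of $u$ with $\log|\cdot|$. The exchange energy is $\eps\int j(f)$, where
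\[
j(f)=\frac{(f')^2}{2(1-f^2)},
\]
with the value $0$ where $|f|=1$. We set $\tau=\eps/\rho$ and $J_n=[a_n-\rho/2,a_n+\rho/2]$.

\section{The tails}

\subsection{The Green function}

The function $\mu/\pi$ is the Green function of $|D|$ on $(-1,1)$; compare \cite[Section 2.3]{IM16}. That is, let $W\in L^2$ have compact support in $(-1,1)$, and let $u=\frac1\pi\int\mu(\cdot,y)W(y)\,dy$, extended by $0$. Then $[u,v]=\int Wv$ whenever $[v]<\infty$ and $v=0$ outside $(-1,1)$. Moreover, $\mu(\cdot,y)$ is the restriction of the Green function of the slit plane $\Omega=\C\setminus\{x\in\R:|x|\ge1\}$, which we denote by the same symbol. We have
\begin{equation}\label{dmu}
\partial_x\mu=-\frac{\sqrt{1-y^2}}{(x-y)\sqrt{1-x^2}},\qquad
|\partial_xg|=\frac1{|x-y|}\left|1-\frac{\sqrt{1-y^2}}{\sqrt{1-x^2}}\right|\le\frac2{|1-x^2|}.
\end{equation}
The inequality follows from $|1-\zeta|\le|1-\zeta^2|$ for $\operatorname{Re}\zeta\ge0$. It also holds for the holomorphic extension of $\partial_xg$ to $x,y$ in the unit disc.

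Let $\mu_{nk}=\mu$ for $n\ne k$ and $\mu_{nn}=g$. By \eqref{dmu}, symmetry, and Cauchy's estimates,
\begin{equation}\label{kernel}
\mu_{nk}(a_n,a_k)=G_{nk},\qquad\rho|\nabla\mu_{nk}|+\rho^2|\nabla^2\mu_{nk}|\le C\quad\text{in }J_n\times J_k .
\end{equation}
Likewise, $\mu_{nk}(z,a_k)=G_{nk}+O(1)$ for $z\in\C$ with $|z-a_n|\le\rho/2$.

\subsection{Blocks of walls}

Set $a_0=-1$ and $a_{N+1}=1$. For $t>0$, divide $\{0,\dots,N+1\}$ into blocks by joining $n$ and $n+1$ whenever $a_{n+1}-a_n<e^{-t}$. Let $\mathcal P_t$ be the family of blocks containing neither $0$ nor $N+1$. Define the $N\times N$ matrix $\Pi_t=\sum_{B\in\mathcal P_t}1_B1_B^T$. Then $\Pi_t=I$ for $t\ge\log\frac1\rho$.

\begin{lemma}\label{blocks}
We have $G=\int_0^\infty(\Pi_t-I)\,dt+O(1)$, with a bound depending only on $N$.
\end{lemma}

\begin{proof}
The index $n$ is joined to $0$ or $N+1$ up to a time $t_n=-\log(1-|a_n|)+O(1)$. The indices $n\neq k$ are joined up to a time $t_{nk}=-\log|a_n-a_k|+O(1)$. Thus the entries of the integral are $-t_n$ on the diagonal and $\max\{t_{nk}-t_n,0\}$ elsewhere. On the other hand, $e^{g(x,y)}$ is comparable to $1-xy$, and hence to $|x-y|+1-|x|$. So $\mu(x,y)=\log(1+\frac{1-|x|}{|x-y|})+O(1)$, and the claim follows.
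\end{proof}

\section{The core}

\subsection{A function space}

\begin{lemma}\label{chain}
If $I$ and $I'$ are intervals of length $t$ with centres at distance $R$, then $|u_I-u_{I'}|^2\le C\log(2+R/t)[u]^2$.
\end{lemma}

\begin{proof}
Consider two intervals of comparable length, at a distance bounded by a multiple of that length. The squared difference of the means is then at most $C$ times the part of the double integral $[u]^2$ over their product. This settles the case $R\le4t$. Otherwise, join $I$ to $I'$ by $O(\log(R/t))$ non-overlapping intervals, each adjacent and comparable to the next, and use the Cauchy--Schwarz inequality.
\end{proof}

Let $\psi_*=\sqrt{w_*}$. Let $Y$ be the Hilbert space of even $\eta\in W^{1,2}_\loc(\R)$ with $\eta(0)=0$ and
\[
\|\eta\|^2=\int_\R(\eta')^2\,dx+2[\psi_*\eta]^2<\infty.
\]

\begin{lemma}\label{space}
\begin{enumerate}
\item For $\eta,\tilde\eta\in Y$, we have $\|\eta\|_{L^\infty}+[\eta]\le C\|\eta\|$ and $[\eta\tilde\eta]\le C\|\eta\|\|\tilde\eta\|$.
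\item If $\eta_k\rightharpoonup0$ in $Y$, then $[\eta_k]+[\eta_k^2]+[\eta\eta_k]\to0$ for every $\eta\in Y$.
\item The set $X$ consists of the nonnegative functions in $\psi_*+Y$. For $\psi\in X$, the norm $\|\psi-\psi_*\|$ is bounded in terms of $\|\psi'\|_{L^2}+[\psi^2-w_*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=2\psi_*\eta+\vartheta\eta^2$, where either $\vartheta=0$ and $\eta\in Y$, or $\vartheta=1$ and $\psi_*+\eta\in X$. In both cases, $|v|\ge\psi_*|\eta|$. We allow the constants to depend on a bound for $\|\eta'\|_{L^2}+[v]$.

For $x\ge1$, Lemma \ref{chain} bounds the mean of $v$ over $[x,x+1]$ by $C\psi_*(x)$. Hence $|\eta|\le C$ at some point of this interval, and therefore everywhere. Next,
\[
v(x)-v(y)=(\eta(x)-\eta(y))\left(2\psi_*(x)+\vartheta\eta(x)+\vartheta\eta(y)\right)+2\eta(y)(\psi_*(x)-\psi_*(y)).
\]
For $0<y<x$, we have $0\le\psi_*(x)-\psi_*(y)\le\log(x/y)/\psi_*(x)$. Thus for large $x$,
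\[
|\eta(x)-\eta(y)|\le\frac{|v(x)-v(y)|}{\psi_*(x)}+\frac{C\log(x/y)}{\psi_*(x)^2}.
\]
It follows that for large $R$,
\[
\int_R^\infty\int_0^x\frac{(\eta(x)-\eta(y))^2}{(x-y)^2}\,dy\,dx\le\frac C{\log R}.
\]
The region $0<y<x<R$ is controlled by the compact embedding $W^{1,2}(0,R)\subset H^{1/2}(0,R)$. As $\eta$ is even, we obtain $[\eta]\le C$, and also $[\eta_k]\to0$ in the second statement. The assertions on products follow from the $L^\infty$-bound, with dominated convergence for $[\eta\eta_k]$. For the third statement, use $2\psi_*\eta=v-\eta^2$.
\end{proof}

\subsection{A modified functional}

Fix $\theta\in(0,1)$. Choose a smooth function $h\ge1$ on $[0,\infty)$ that is constant on $[2,\infty)$ and satisfies $h(s)\le2/(2-s)$ for $s<2$, with equality for $s\le2-\theta$. In the rest of this section, constants may depend on $h$ but not on $q$. Define
\[
\K_{q,t}(\psi)=e^{-t}\int_\R h(q\psi^2)(\psi')^2\,dx+S(\psi^2),\qquad\K_q=\K_{q,0},\qquad\kappa_h(q)=-\frac2\pi\inf_X\K_q .
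\]

The parameter $t$ accounts for dilations. Let $w_\lambda=w_*(\lambda\,\cdot)$ and $V_\lambda=\lambda V_*(\lambda\,\cdot)=-|D|w_\lambda$. Expanding the square in $S$, we see that $S(w(\lambda\,\cdot))-S(w)$ does not depend on $w$. For $w=w_*$, it equals $-\frac12\int(V_*+V_\lambda)(w_\lambda-w_*)$. Since $\int V_*w_\lambda=\pi\log(1+\lambda)$ by Poisson's formula, this is $-\frac\pi2\log\lambda$. Hence
\begin{equation}\label{dilation}
S(w(e^t\,\cdot))=S(w)-\frac{\pi t}2,\qquad\K_{q,t}(\psi(e^t\,\cdot))=\K_q(\psi)-\frac{\pi t}2 .
\end{equation}

\begin{proposition}\label{core}
There exists $q_*>0$ such that for $0\le q\le q_*$, the functional $\K_q$ has a unique minimiser $\psi=\psi_q$ in $X$. It is positive away from $0$, with $\psi'(0+)>0$, and it solves
\begin{equation}\label{EL}
(h(q\psi^2)\psi')'=qh'(q\psi^2)\psi(\psi')^2-V\psi\quad\text{in }\R\setminus\{0\},\qquad\text{where }V=-|D|\psi^2 .
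\end{equation}
Furthermore, $\|\psi-\psi_*\|\le C$ and $|x^i\psi^{(i)}|\le C_i$ for all $i\ge1$. The function $\kappa_h$ belongs to $C^\infty([0,q_*])$, and
\begin{equation}\label{identities}
\int_\R h(q\psi^2)(\psi')^2\,dx=\frac\pi2,\qquad\kappa_h'(q)=-\frac2\pi\int_\R h'(q\psi^2)(\psi\psi')^2\,dx .
\end{equation}
\end{proposition}

\begin{proof}
\emph{First step: existence.} Let $|t|\le1$, $v=\psi^2-w_*$, and $I=(0,\frac1{20})$. Then $v_I\le\frac1{20}\int(\psi')^2$. The double integral formula gives $\int V_*|v-v_I|\le C[v]$. By Lemma \ref{space}, the sublevel sets of $\K_{q,t}$ in $X$ are therefore bounded in $\psi_*+Y$, uniformly in $q$ and $t$. The same lemma shows that
\begin{equation}\label{compact}
\K_0(\psi_*+\eta)=\|\eta\|^2+\mathcal N(\eta),
\end{equation}
where $\mathcal N$ is a weakly sequentially continuous polynomial on $Y$ whose second variations are weakly sequentially continuous as well. It also shows that $\K_{q,t}$ is weakly lower semicontinuous. So there is a minimiser in $X$. As $\psi$ and $|\psi|$ have the same energy, it minimises in $\psi_*+Y$, too.

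For $t=0$, we obtain \eqref{EL}. Here $V=V_*-|D|v$ is bounded in $L^2_\loc(\R)$, because $v$ is bounded in $W^{1,2}_\loc$ and $|v|\le C(1+\psi_*)$. We may read \eqref{EL} as a linear equation for $\psi$ on $[0,\infty)$ with locally integrable coefficients. Thus $\psi$ is $C^1$ there, and $\psi$ and $\psi'$ have no common zero. This gives the positivity statements.

\emph{Second step: nondegeneracy.} The inequality
\[
\left(\left(\sqrt{\psi_1^2+\psi_2^2}\right)'\right)^2\le(\psi_1')^2+(\psi_2')^2
\]
shows that $\K_0$ is strictly convex as a function of $\psi^2$. So its minimiser $\psi_0$ is unique. We have
\[
D^2\K_0(\psi_0)(\eta,\eta)=2\mathcal Q(\eta)+4[\psi_0\eta]^2,\qquad\mathcal Q(\eta)=\int_\R\left((\eta')^2-V_*\eta^2\right)dx+[\psi_0^2-w_*,\eta^2].
\]
For $s>0$, the same inequality gives
\[
0\le\K_0\left(\sqrt{\psi_0^2+s\eta^2}\right)-\K_0(\psi_0)\le s\mathcal Q(\eta)+\frac{s^2}2[\eta^2]^2.
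\]
Hence $\mathcal Q\ge0$, and the second variation is positive for $\eta\neq0$. By \eqref{compact}, it is coercive.

The $i$-th derivative of $h(q\psi^2)$ with respect to $\psi$ is $O(q^{i/2})$, and $h\ge1$. Therefore,
\[
D^2\K_{q,t}(\psi)(\eta,\eta)\ge D^2\K_0(\psi)(\eta,\eta)-C(|t|+\sqrt q)\|\eta\|^2
\]
on bounded sets. So for small $(q,t)$, the second variation of $\K_{q,t}$ is uniformly coercive on a fixed ball around $\psi_0$.

As $(q,t)\to0$, any minimisers of $\K_{q,t}$ form a minimising family for $\K_0$. By \eqref{compact}, they converge strongly to $\psi_0$. Hence for small $(q,t)$, the minimiser $\psi_{q,t}$ is unique, and it is the only critical point in the ball. By the implicit function theorem, it is smooth in $(q,t)$ for $q>0$ and smooth in $t$ for $q=0$. By \eqref{dilation}, we have $\psi_{q,t}=\psi_q(e^t\,\cdot)$. The first identity in \eqref{identities} follows from $\frac d{dt}\K_q(\psi_{q,t})=0$ at $t=0$. For $q>0$, the second follows by differentiating $\K_q(\psi_q)$.

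\emph{Third step: uniform bounds.} Let $\eta_{k,i}=\partial_q^k\partial_t^i\psi_{q,t}|_{t=0}$. Then
\begin{equation}\label{xdx}
\eta_{k,i+1}=x\,\eta_{k,i}'.
\end{equation}
We claim that $\|\eta_{k,i}\|\le C_{k,i}$ for $(k,i)\ne(0,0)$, uniformly for small $q>0$. We use induction in the lexicographic order. Apply $\partial_q^k\partial_t^i$ to the equation $D\K_{q,t}(\psi_{q,t})=0$. This expresses $D^2\K_q(\psi_q)(\eta_{k,i},\eta)$, for a test function $\eta\in Y$, as a sum of multilinear terms in $\eta$ and earlier derivatives. By coercivity, it suffices to bound each of them by $C\|\eta\|$.

If no $q$-derivative falls on the functional itself, then the multilinear form is bounded on $Y$ uniformly in $q$, and the induction hypothesis applies.

Suppose that $l\ge1$ such derivatives occur. Then the term is the integral of a product. One factor is a derivative of $\psi^{2l}h^{(l)}(q\psi^2)$ with respect to $\psi$, so it is $O(\log^l(2+|x|))$. Two factors are first derivatives of $\eta$ or of functions $\eta_{k',i'}$ with $k'<k$, and at most one of these is $\eta'$. The remaining factors are bounded. By \eqref{xdx} and the induction hypothesis, $\eta_{k',i'}'$ is bounded in $L^2$ and $|x\eta_{k',i'}'|\le C$. This absorbs the logarithm and proves the claim.

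The case $k=0$, which also applies for $q=0$, gives $|x^i\psi^{(i)}|\le C_i$. Differentiating the second identity in \eqref{identities} and estimating in the same way, we see that all derivatives of $\kappa_h$ are bounded on $(0,q_*]$. As $\kappa_h$ is continuous at $0$, it is smooth up to $0$, and the identity persists there.
\end{proof}

\subsection{The profile far from the centre}

\begin{lemma}\label{profile}
Let $0\le q\le q_*$ and $w=\psi_q^2$. Then $\|V\|_{L^1}\le C$, $\int V=\pi$, and
\begin{equation}\label{rep}
w=b+\frac1\pi\log*V,\qquad b=b(q)=\kappa_h(q)+\frac12+\frac q2\kappa_h'(q).
\end{equation}
Moreover, $|w-\log(1+|x|)|\le C$ and
\begin{equation}\label{value}
\frac\pi2-\frac12\int_\R Vw\,dx=\frac\pi2(b-\kappa_h(q)).
\end{equation}
There exists $R>1$, independent of $q$, such that for $|x|\ge R$,
\begin{equation}\label{decay}
|w'|\le\frac C{|x|},\qquad(\psi_q')^2+|V|\le\frac C{x^2\log|x|},\qquad|V'|\le\frac C{|x|^3}.
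\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\psi_q$ and $v=w-w_*$. We have $\psi=\psi_*+O(1)$. So \eqref{EL} and the bounds on $x^i\psi^{(i)}$ give $|V|\le Cx^{-2}$ and $|V'|\le C|x|^{-3}$ for large $|x|$. Test the equation $|D|v=V_*-V$ with logarithmic cut-off functions, which tend to $1$ while their seminorms tend to $0$. This gives $\int V=\pi$. The function $\frac1\pi\log*(V-V_*)$ has finite seminorm and solves the same equation as $v$, so the two differ by a constant. As $w_*=\frac1\pi\log*V_*$, we obtain the representation of $w$, with a constant $b$ that is bounded because $w(0)=0$.

Since $V$ is even,
\[
w(x)-\log|x|-b=\frac1{2\pi}\int_\R\log\left|1-\frac{y^2}{x^2}\right|V(y)\,dy=O\left(\frac1{|x|}\right).
\]
We also know that $|x^3w'''|\le C\log|x|$ for large $|x|$. Interpolation on dyadic intervals yields $|xw'|+|x^2w''|\le C$. Thus $|x\psi'|+|x^2\psi''|\le C/\psi$, and \eqref{decay} follows from \eqref{EL}.

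It remains to find $b$. We have $[v]^2=\int(V_*-V)v$ and $\int V_*w=\pi b+\int Vw_*$. Hence $S(w)=-\frac12\int Vw-\frac\pi2b$. Together with \eqref{identities}, this is \eqref{value}. Multiplying \eqref{EL} by $\psi$ and integrating gives $\int Vw=\frac\pi2(1-q\kappa_h'(q))$. The formula for $b$ follows.
\end{proof}

\begin{corollary}\label{universal}
The functions $\kappa$ and $\kappa_h$ are bounded on $[0,1]$, and for small $q>0$,
\[
|\kappa(q)-\kappa_h(q)|\le Cq^{-1}e^{-(2-\theta)/q}.
\]
In particular, the Taylor series of $\kappa_h$ at $0$ is an asymptotic series for $\kappa$.
\end{corollary}

\begin{proof}
Both functionals dominate $\K_0$, and both are bounded at $\psi_*$ uniformly in $q$. For small $q$, the coefficient of $(\psi')^2$ in \eqref{kappa} lies between $h(q\psi^2)$ and $1/q$. It equals $h(q\psi^2)$ where $q\psi^2\le2-\theta$. Now insert $\psi_q$ into \eqref{kappa}. The set where $q\psi_q^2>2-\theta$ is contained in $\{|x|\ge e^{(2-\theta)/q}/C\}$, and $|x\psi_q'|\le C$.
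\end{proof}

\section{Several walls}

In this section and the next, we assume that $\rho(a)\ge\eps^{1-\sigma}$ and that $\eps$ is small. Constants depend only on $\alpha$, $N$, and $\sigma$. Note that $\sigma\Lambda\le\log\frac1\tau\le2\Lambda$. Let $\Gamma=\Lambda I+G$.

We use a theorem of Mart\'{\i}nez, Michon, and San Mart\'{\i}n \cite{MMS}. Let $U$ be a symmetric matrix with nonnegative entries and positive diagonal. Suppose that $U_{nk}\ge\min\{U_{ni},U_{ik}\}$ for all $n,i,k$, and that $U_{nn}>U_{nk}$ for $k\ne n$. Then $U$ is invertible, the off-diagonal entries of $U^{-1}$ are nonpositive, and the row sums of $U^{-1}$ are positive.

\begin{lemma}\label{charges}
We have $\Lambda I/C\le\Gamma\le C\Lambda I$, and $q^0=\Gamma^{-1}\gamma$ satisfies $1/C\le\Lambda d_nq_n^0\le C$. Let $\Psi=c+\sum_nq_n^0\mu(\cdot,a_n)$. There exists $\theta=\theta(\alpha,N,\sigma)\in(0,\frac14)$ such that
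\[
|q_n^0|\log\frac1\tau\le2-4\theta\qquad\text{and}\qquad|\Psi|\le1-4\theta\quad\text{in }(-1,1)\setminus\bigcup_nJ_n.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{blocks}, $\Gamma=\Lambda U+O(1)$ with $U=\Lambda^{-1}\int_0^\Lambda\Pi_t\,dt$. For each $i$, the sets $\{t:(\Pi_t)_{ik}=1\}$ are empty or intervals with a common left endpoint. This implies $U_{nk}\ge\min\{U_{ni},U_{ik}\}$. Since $\Pi_t=I$ for $t\ge(1-\sigma/2)\Lambda$, we also have $U\ge\frac\sigma2I$ and $U_{nn}\ge U_{nk}+\sigma/2$ for $k\ne n$. The entries lie in $[0,1]$.

Thus $U$ belongs to a compact set of matrices to which the quoted theorem applies, and the row sums of $U^{-1}$ are at least $1/C$. As $d_n\gamma_k\le d_n\gamma_n=|\gamma_n|$, it follows that $d_n(U^{-1}\gamma)_n\ge1/C$. This proves the first assertions.

Now regard $\Psi$ as a function on $\Omega$, with boundary value $c$. On the circle $|z-a_n|=\rho/2$,
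\begin{equation}\label{circle}
\Psi=c+(Gq^0)_n-q_n^0\log\rho+O(\Lambda^{-1})=d_n-q_n^0\log\frac1\tau+o(1).
\end{equation}
So $d_n\Psi\le1-1/C$ on this circle. If we remove from $\Omega$ only the discs with $d_n=1$, then $\Psi$ is subharmonic in the remaining set. Hence $\Psi\le1-1/C$ there. In the same way, $\Psi\ge-1+1/C$ outside the discs with $d_n=-1$. Inserting these bounds into \eqref{circle} gives the estimate for $q_n^0$.
\end{proof}

We fix this $\theta$ and a corresponding function $h$. Let $\D_h$ be defined as in \eqref{D}, with $\kappa_h$ in place of $\kappa$.

\begin{lemma}\label{matching}
The function $\D_h$ attains its supremum over $[-1,1]^N$. Any maximiser $q$ satisfies $q=q^0+O(\Lambda^{-2})$ and
\begin{equation}\label{match}
\gamma_n=(Gq)_n+q_n\left(\log\frac{|q_n|}\eps+b(|q_n|)\right),\qquad n=1,\dots,N.
\end{equation}
Furthermore,
\[
F_\eps(a,d)=\D_h(q)+O(\tau\Lambda^{-2})=\frac\pi2\gamma\cdot\Gamma^{-1}\gamma+O(\Lambda^{-2}).
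\]
\end{lemma}

\begin{proof}
Since $\log\frac1\eps=\Lambda+\log\Lambda$, we can write
\[
\frac2\pi\D(q)=\gamma\cdot q^0-(q-q^0)\cdot\Gamma(q-q^0)-\sum_nq_n^2\left(\log(\Lambda|q_n|)+\kappa(|q_n|)\right).
\]
The last sum is at least $-C\Lambda^{-2}$ everywhere, and it is $O(\Lambda^{-2})$ at $q^0$. Therefore, $F_\eps=\frac\pi2\gamma\cdot q^0+O(\Lambda^{-2})$, and outside a ball $|q-q^0|<C\Lambda^{-3/2}$ we have $\D(q)\le\D(q^0)-\Lambda^{-2}$. The same is true for $\D_h$.

On this ball, $\D_h$ is smooth, so it has an interior maximiser. By \eqref{rep}, the equation $\nabla\D_h(q)=0$ is \eqref{match}. It implies $\Gamma(q-q^0)=O(\Lambda^{-1})$. Finally, $|q_n|\log\frac1\tau\le2-3\theta$ on the ball. Corollary \ref{universal} then gives $|\D-\D_h|\le C\tau^{1+\theta}\le C\tau\Lambda^{-2}$ there.
\end{proof}

\section{Proof of the main result}

\subsection{Preparation}

\paragraph{First step: rescale the cores}
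Let $q$ be a maximiser of $\D_h$ and $\delta_n=\eps/|q_n|$. Denote the objects of Lemma \ref{profile} for the parameter $|q_n|$ by $w_n$, $\tilde V_n$, and $b_n$. Define
\[
f_n(x)=d_n-q_nw_n\left(\frac{x-a_n}{\delta_n}\right),\qquad V_n(x)=\frac{q_n}{\delta_n}\tilde V_n\left(\frac{x-a_n}{\delta_n}\right).
\]
By \eqref{rep} and \eqref{match},
\begin{equation}\label{fn}
\int_\R V_n\,dx=\pi q_n,\qquad f_n-c=(Gq)_n-\frac1\pi\log*V_n .
\end{equation}
In $J_n$, we have $|f_n-d_n|\le2-2\theta$ by Lemmas \ref{profile} and \ref{charges}. So the modification in $h$ is not felt there. Thus \eqref{EL} becomes
\begin{equation}\label{ELn}
\nu_n'=\frac{\eps f_n(f_n')^2}{(1-f_n^2)^2}+V_n\quad\text{in }J_n\setminus\{a_n\},\qquad\text{where }\nu_n=\frac{\eps f_n'}{1-f_n^2}.
\end{equation}
Let $r=\sqrt{\eps\rho}$. Then $\log(r/\delta_n)\ge\Lambda/C$. Hence for $r/2\le|x-a_n|\le\rho/2$,
\begin{equation}\label{annulus}
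1-f_n^2\ge\frac1C,\qquad|f_n'|\le\frac C{\Lambda|x-a_n|}.
\end{equation}

Choose a smooth cut-off function $\chi_n$, even about $a_n$, with $0\le\chi_n\le1$. We require that $\chi_n=1$ for $|x-a_n|\le\rho/8$, that $\chi_n=0$ for $|x-a_n|\ge\rho/4$, and that $\rho|\chi_n'|+\rho^2|\chi_n''|\le C$. Set
\[
W_n=\chi_nV_n+\chi_n'\nu_n,\qquad Z_n=V_n-W_n,\qquad\hat q_n=\frac1\pi\int_\R W_n\,dx .
\]
The functions $W_n$ and $Z_n$ are even about $a_n$, and $Z_n=0$ for $|x-a_n|\le\rho/8$. From \eqref{decay}, \eqref{ELn}, and \eqref{annulus}, we obtain
\[
|Z_n|\le\frac{C\eps}{\Lambda(x-a_n)^2},\quad|Z_n'|\le\frac{C\eps}{|x-a_n|^3},\quad\|W_n\|_{L^1}\le\frac C\Lambda,\quad\int_\R(x-a_n)^2|W_n|\,dx\le\frac{C\eps\rho}\Lambda .
\]
Consequently,
\begin{equation}\label{Z}
|\hat q-q|\le\frac{C\tau}\Lambda,\qquad|\log*Z_n|\le C\tau\log(2+|x|),\qquad|(\log*Z_n)'|\le\frac{C\tau}\rho .
\end{equation}
Let $W=\sum_nW_n$ and $u=\frac1\pi\int\mu(\cdot,y)W(y)\,dy$, extended by $0$.

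\paragraph{Second step: an identity for the energy}
Let $m\in M(a,d)$ and $\xi_n=f-f_n$. The function $(y,z)\mapsto y^2/(1-z^2)$ is convex. So almost everywhere in $J_n$,
\[
R_n:=j(f)-j(f_n)-\frac{f_n'}{1-f_n^2}\xi_n'-\frac{f_n(f_n')^2}{(1-f_n^2)^2}\xi_n\ge0.
\]
Multiply by $\eps\chi_n$ and integrate by parts on both sides of $a_n$, using \eqref{ELn}. There is no boundary term at $a_n$. Indeed, $\nu_n=O(1/|x-a_n|)$, while $|f-d_n|=\frac12|m-m(a_n)|^2=o(|x-a_n|)$, and likewise for $f_n$. We obtain
\[
\eps\int\chi_nj(f)=\eps\int\chi_nj(f_n)-\int W_n\xi_n+\eps\int\chi_nR_n.
\]
With $v=f-c-u$, we also have $\frac12[f]^2=\frac12[v]^2+\int W(f-c)-\frac12\int Wu$. Therefore,
\begin{equation}\label{identity}
E_\eps(m)=\mathcal L+\frac12[v]^2+\eps\int_{-1}^1\Big(1-\sum_n\chi_n\Big)j(f)\,dx+\eps\sum_n\int\chi_nR_n\,dx,
\end{equation}
where the number
\[
\mathcal L=\sum_n\int\left(\eps\chi_nj(f_n)+W_n(f_n-c)\right)dx-\frac12\int Wu\,dx
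\]
does not depend on $m$.

\paragraph{Third step: compute $\mathcal L$}
By \eqref{identities} and \eqref{decay}, $\eps\int\chi_nj(f_n)=\frac\pi2q_n^2+O(\tau\Lambda^{-2})$. Write $\mathcal I(A,B)=-\frac1\pi\int A\,(\log*B)$. By \eqref{fn},
\[
\int W_n(f_n-c)=\pi\hat q_n(Gq)_n+\mathcal I(W_n,V_n).
\]
Next, expand $\mu_{nk}$ about $(a_n,a_k)$ using \eqref{kernel}. The linear terms integrate to $0$ by evenness, so
\[
\int Wu=\pi\hat q\cdot G\hat q+\sum_n\mathcal I(W_n,W_n)+O(\tau\Lambda^{-2}).
\]
Completing the squares, we find that up to $O(\tau\Lambda^{-2})$,
\[
\mathcal L=\frac\pi2\left(|q|^2+q\cdot Gq-(\hat q-q)\cdot G(\hat q-q)\right)+\frac12\sum_n\left(\mathcal I(V_n,V_n)-\mathcal I(Z_n,Z_n)\right).
\]
The terms with $\hat q-q$ and $Z_n$ are $O(\tau^2)$ by \eqref{Z}. Moreover, \eqref{fn} gives
\[
\mathcal I(V_n,V_n)=\pi q_n(\gamma_n-(Gq)_n)-q_n^2\int\tilde V_nw_n.
\]
Using first \eqref{value} and then \eqref{match}, we conclude that
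\begin{equation}\label{L}
\mathcal L=\frac\pi2\gamma\cdot q+\frac\pi2\sum_nq_n^2\left(b_n-\kappa_h(|q_n|)\right)+O(\tau\Lambda^{-2})=\D_h(q)+O(\tau\Lambda^{-2}).
\end{equation}

\paragraph{Fourth step: estimate $u$}
In $J_n$, the function $\Theta_n=c+u-f_n$ is given by
\[
\Theta_n=\frac1\pi\log*Z_n+\frac1\pi\sum_k\int\mu_{nk}(\cdot,y)W_k(y)\,dy-(Gq)_n.
\]
Hence by \eqref{kernel} and \eqref{Z},
\begin{equation}\label{Theta}
|\Theta_n(a_n)|\le C\tau,\qquad|\Theta_n'|\le\frac C{\Lambda\rho}.
\end{equation}
In $(-1,1)\setminus\bigcup_nJ_n$, we use \eqref{dmu} and $\hat q=q^0+O(\Lambda^{-2})$ to obtain
\begin{equation}\label{outer}
|c+u-\Psi|\le\frac C\Lambda,\qquad|u'|\le\frac C\Lambda\left(\frac1{1-x^2}+\sum_n\frac1{|x-a_n|}\right).
\end{equation}
Finally, let $t=1-|x|\le\rho/2$. By \eqref{dmu},
\[
\frac d{dt}u(\pm(1-t))=\frac{u_\pm(t)}{\sqrt t},\qquad u_\pm(t)=\frac1{\pi\sqrt{2-t}}\int\frac{\sqrt{1-y^2}}{1\mp y-t}W(y)\,dy.
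\]
Here $|u_\pm|+\rho|u_\pm'|\le C/(\Lambda\sqrt\rho)$, and
\[
u_\pm(0)=\frac1{\sqrt2}\sum_nq_n^0\sqrt{\frac{1\pm a_n}{1\mp a_n}}+O\left(\frac1{\Lambda^2\sqrt\rho}\right).
\]
Let $\Sigma=\{x:\eps\le1-|x|\le\rho/2\}$. It follows that
\begin{equation}\label{layer}
|u|+t|u'|+t^2|u''|\le\frac C\Lambda\sqrt{\frac t\rho},\qquad\frac\eps{2\sin^2\alpha}\int_\Sigma(u')^2\,dx=B_\eps+O(\tau\Lambda^{-2}).
\end{equation}

Below we use the following elementary fact. A function with Lipschitz constant $L$, supported in an interval of length $t$, has seminorm at most $CLt$.

\subsection{A lower bound}

Let $m\in M(a,d)$. Choose a cut-off function $\zeta$, supported in $\Sigma$, with $0\le\zeta\le1$, $|\zeta'|\le C/t$, and $\zeta=1$ for $2\eps\le t\le\rho/4$. Set $\nu=\zeta u'/\sin^2\alpha$. Since $1-f^2\le\sin^2\alpha-2c(f-c)$, we have
\[
j(f)\ge\nu f'-\frac{\nu^2}2(1-f^2)\ge\left(\nu u'-\frac{\nu^2}2\sin^2\alpha\right)+c\nu^2u+\nu v'+c\nu^2v .
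\]
Multiply by $\eps$ and integrate over $\Sigma$. By \eqref{layer}, the first two terms on the right contribute $B_\eps+O(\tau\Lambda^{-2})$.

A dyadic decomposition in $t$ gives $[\nu]\le C/(\Lambda\sqrt{\eps\rho})$. So by Plancherel's theorem,
\[
\eps\left|\int\nu v'\,dx\right|\le\eps[\nu][v]\le\frac{C\sqrt\tau}\Lambda[v].
\]
As $v=0$ outside $(-1,1)$, the double integral formula gives $\int v^2/t\,dx\le C[v]^2$. Hence
\[
\eps\int\nu^2|v|\,dx\le\frac{C\tau}{\Lambda^2}\int_\Sigma\frac{|v|}t\,dx\le\frac{C\tau}{\Lambda^{3/2}}[v].
\]
By Young's inequality, the term $\frac12[v]^2$ in \eqref{identity} absorbs both expressions, at a cost of $C\tau\Lambda^{-2}$. All $\chi_n$ vanish on $\Sigma$, and the remaining terms in \eqref{identity} are nonnegative. Thus
\[
E_\eps(m)\ge\mathcal L+B_\eps-C\tau\Lambda^{-2}.
\]

\subsection{An upper bound}

For $n=1,\dots,N$, let $\zeta_n$ be a piecewise linear cut-off function that equals $1$ for $|x-a_n|\le r/2$ and $0$ for $|x-a_n|\ge r$. Similarly, let $\zeta_0=1$ for $t\le\eps$ and $\zeta_0=0$ for $t\ge2\eps$. Define
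\[
f=c+u+v,\qquad v=-\zeta_0u-\sum_{n=1}^N\zeta_n\Theta_n .
\]
Then $f=f_n$ for $|x-a_n|\le r/2$. Elsewhere, $1-f^2\ge1/C$ by \eqref{annulus}, \eqref{Theta}, \eqref{outer}, and Lemma \ref{charges}. Hence $m=(f,\sqrt{1-f^2})\in M(a,d)$. We estimate the terms in \eqref{identity}.

Since $\tau\le C\sqrt\tau/\Lambda$, the function $\zeta_n\Theta_n$ has Lipschitz constant $O(1/(\Lambda\rho))$. Its seminorm is therefore $O(\sqrt\tau/\Lambda)$. The same is true for $[\zeta_0u]$, by \eqref{layer} and a dyadic decomposition. Thus $[v]^2\le C\tau\Lambda^{-2}$.

In $J_n$, the function $\xi_n=(1-\zeta_n)\Theta_n$ vanishes for $|x-a_n|\le r/2$ and satisfies $|\xi_n'|\le C/(\Lambda\rho)$. By Taylor's theorem and \eqref{annulus},
\[
R_n\le C\left((\xi_n')^2+(f_n')^2\xi_n^2\right)\le\frac C{\Lambda^2\rho^2}.
\]
So the last term in \eqref{identity} is $O(\tau\Lambda^{-2})$.

Finally, consider the third term. The region $t\ge\rho/2$ contributes $O(\tau\Lambda^{-2})$ by \eqref{annulus}, \eqref{Theta}, and \eqref{outer}. So does the region $t\le2\eps$, by \eqref{layer}. In between, $f=c+u$ and $1/(1-f^2)=1/\sin^2\alpha+O(|u|)$. By \eqref{layer}, this part contributes $B_\eps+O(\tau\Lambda^{-2})$. Altogether,
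\[
E_\eps(m)\le\mathcal L+B_\eps+C\tau\Lambda^{-2}.
\]
In view of \eqref{L} and Lemma \ref{matching}, this completes the proof of Theorem \ref{main}. \qed

\subsection{The expansion}

\begin{proof}[Proof of Theorem \ref{expansion}]
The statements on $\kappa$ follow from Corollary \ref{universal} and \eqref{identities}, as $h'(0)=\frac12$. Let $a$ range over a compact subset of $A_N$. By Theorem \ref{main} and Lemma \ref{matching}, the minimal energy is $\max\D_h+O(\eps)$. Substitute $s=1/\Lambda$ and $q=sp$. Then
\begin{gather*}
\D_h(sp)=\frac{\pi s}2\left(|\gamma|^2-|p-\gamma|^2-sT(p,s)\right),\\
T(p,s)=p\cdot Gp+\sum_np_n^2\left(\log|p_n|+\kappa_h(s|p_n|)\right).
\end{gather*}
The maximiser satisfies $p=\gamma+O(s)$, and $T$ extends smoothly to a neighbourhood of $(\gamma,0)$. By the implicit function theorem, the maximum of the bracket is a smooth function of $s$ and $G$ near $s=0$. Its Taylor coefficients in $s$ are found recursively and are polynomials in $G$. The expansion begins with
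\[
|\gamma|^2-sT(\gamma,0)+s^2\left(\tfrac14|\nabla_pT(\gamma,0)|^2-\partial_sT(\gamma,0)\right).
\]
This gives $\W_1$, $\W_2$, and $\W_3$. As $\Lambda-\log\frac1\delta\to0$, comparison with \eqref{IM} identifies $e(\pm1)$.
\end{proof}

\section{Prescribed winding number}

\subsection{Monotonicity}

\begin{proof}[Proof of Theorem \ref{monotone}]
Let $V=Hf'\in L^2(\R)$. The Euler--Lagrange equation is $\eps\varphi''=-V\sin\varphi$. So $\varphi\in W^{2,2}(-1,1)$, and by bootstrapping, $\varphi$ is smooth in the interior. Moreover,
\[
\frac\eps2\left((\varphi')^2\right)'=f'Hf'\quad\text{in }(-1,1).
\]
Since $H$ is skew-symmetric, the right hand side has integral $0$. Thus $\varphi'(1)^2=\varphi'(-1)^2$. Define $P=\frac\eps2((\varphi')^2-\varphi'(1)^2)$ in $(-1,1)$ and $P=0$ elsewhere. Then $P\in W^{1,2}(\R)$ and $P'=f'Hf'$ on all of $\R$. The classical identity $2H(uHu)=(Hu)^2-u^2$ gives
\[
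|D|P=\tfrac12\left(V^2-(f')^2\right).
\]
Suppose that $\varphi'(x_0)=0$ for some $x_0\in(-1,1)$. Then $f'(x_0)=0$, and $P$ attains its minimum over $\R$ at $x_0$. Hence
\[
0\le\frac12V(x_0)^2=\frac1\pi\int_\R\frac{P(x_0)-P(y)}{(x_0-y)^2}\,dy\le0.
\]
So $P$ is constant, which means that $\varphi'\equiv0$.
\end{proof}

\subsection{Separation at a power scale}

The following lemma rests on a logarithmic interpolation inequality of the kind used in \cite{DKO}.

\begin{lemma}\label{separation}
For every $C_0>0$, there exists $\sigma=\sigma(\alpha,C_0)>0$ such that the following holds for small $\eps$. If the signs $d_n$ alternate and $m\in M(a,d)$ satisfies $E_\eps(m)\le C_0/\Lambda$, then $\rho(a)\ge\eps^{1-\sigma}$.
\end{lemma}

\begin{proof}
On an interval of length $\eps$, the oscillation of $f$ is at most $\sqrt{2E_\eps(m)}$. By Lemma \ref{chain}, it follows that
\[
|f(x)-f(y)|^2\le CE_\eps(m)\log(2+|x-y|/\eps).
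\]
For $x=a_n$ and $y=a_{n+1}$ with $0\le n\le N$, the left hand side is at least $(1-|c|)^2$.
\end{proof}

\subsection{Clusters}

\begin{proof}[Proof of Theorem \ref{cluster}]
A minimiser exists by the direct method, and it belongs to $M(a,d)$ for some $a\in A_N$. Conversely, any map in $M(a,d)$ can be given the boundary values $\varphi_\pm$ by changing the sign of $m_2$ where necessary. This does not change the energy. So $a$ minimises $\inf_{M(\cdot,d)}E_\eps$ over $A_N$.

By \eqref{IM}, the minimum is $O(1/\Lambda)$. By Lemma \ref{separation}, Theorem \ref{main} then applies to $a$ for some $\sigma>0$, and we may assume that $\sigma<1-\beta$. Replacing $f$ by $-f$ if necessary, we also assume that $c\ge0$.

\emph{First step: choose the charges.} Let $Q$ be the set of indices from the first to the last large wall. At most one further wall lies on either side. Let $\Xi=1_Q1_Q^T-I_Q$, where $I_Q$ is the diagonal projection onto $Q$, and let $k=\sqrt{2\ell}$. Define $p\in\R^N$ as follows. Outside $Q$, let $p_n=\gamma_n=1-c$. In $Q$, let $p_n=-x$ at the large walls and $p_n=y$ at the others, where
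\[
x=1+c,\quad y=1-c\quad\text{if }\omega=0,\qquad\quad y=\frac{k+\omega}{k+1},\quad x=\frac{k+2}ky\quad\text{if }\omega>0.
\]
Write $p(B)=\sum_{n\in B}p_n$. If $\omega>0$, then $p(Q)=-(k+\omega)$ and $\sum_{n\in Q}p_n^2=(k+\omega)^2$. In both cases, a direct calculation gives
\begin{equation}\label{p}
\gamma=p+\beta\Xi p,\qquad\beta\,p\cdot\Xi p=0,\qquad2\gamma\cdot p-|p|^2=|\gamma|^2-2(\ell-1)\omega^2.
\end{equation}
In particular, $\Xi p\ne0$ if $\omega>0$. We always have $x\ge1$ and $x\ge y>0$. If $\ell\ge2$, then $\ell(x-y)^2\le2y^2$, with equality when $\omega>0$.

\emph{Second step: estimate the blocks.} For an interval $B$ of indices, let $\Delta(B)=p(B)^2-\sum_{n\in B}p_n^2$. We claim that $\Delta(B)<0$ if $B$ has at least two elements and $B\neq Q$, and that $\Delta(Q)\le0$. For $B\subset Q$,
\[
\Delta(B)=\begin{cases}
(i-1)\left(i(x-y)^2-2y^2\right)&\text{for $i\le\ell$ large and $i-1$ other walls},\\
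(i-1)\left(i(x-y)^2-2x^2\right)&\text{for $i-1$ large and $i<\ell$ other walls},\\
i\left(i(x-y)^2-x^2-y^2\right)&\text{for $i<\ell$ walls of each kind}.
\end{cases}
\]
So the claim holds for these blocks. Adding one outer wall to an initial or final segment $B'$ of $Q$ changes $\Delta$ by $2(1-c)p(B')\le0$. The change is strictly negative if $B'$ has odd length, and otherwise $\Delta(B')<0$ already. Adding two outer walls to $Q$ changes $\Delta$ by $4(1-c)p(Q)+2(1-c)^2$, which is negative since $p(Q)\le-1$. This proves the claim.

It follows that $p\cdot(\Pi_t-I)p\le0$ for all $t$. Moreover, this number is at most $-1/C$ unless $\Pi_t\in\{I,I+\Xi\}$. By Lemma \ref{blocks},
\begin{equation}\label{defect}
-p\cdot Gp\ge\frac1C\left|\left\{t>0:\Pi_t\notin\{I,I+\Xi\}\right\}\right|-C.
\end{equation}

\emph{Third step: compute the energy.} We have the identity
\begin{equation}\label{square}
\Lambda^2\gamma\cdot\Gamma^{-1}\gamma=\Lambda\left(2\gamma\cdot p-|p|^2\right)-p\cdot Gp+(\Lambda\gamma-\Gamma p)\cdot\Gamma^{-1}(\Lambda\gamma-\Gamma p).
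\end{equation}
For every configuration with $\rho\ge\eps^{1-\sigma}$, the last two terms are bounded from below, by \eqref{defect} and Lemma \ref{charges}. Now take a configuration whose gaps inside $Q$ are comparable to $e^{-\beta\Lambda}$ and whose other gaps are comparable to $1$. Then $G=\beta\Lambda\Xi+O(1)$, and by \eqref{p}, both terms are $O(1)$. Theorem \ref{main} and Lemma \ref{matching} now yield the formula for the minimal energy. They also show that for the optimal positions $a$, the last two terms in \eqref{square} are bounded.

\emph{Fourth step: determine the size of the cluster.} Let $\omega>0$. The set of times in \eqref{defect} has bounded measure. Hence the gaps inside $Q$ are comparable to each other, and all other gaps are at least $1/C$. Write the diameter of the cluster as $e^{-\beta\Lambda-z}$. Then
\[
G=(\beta\Lambda+z)\Xi+O(1),\qquad\Lambda\gamma-\Gamma p=-z\Xi p+O(1).
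\]
The bound for the last term in \eqref{square} gives $|z|\le C\sqrt\Lambda$.

To improve this, let $a'$ be obtained from $a$ by dilating the cluster about its first point by the factor $e^z$. Then
\[
G(a)=G(a')+z\Xi+O(e^{-\beta\Lambda/2}).
\]
Let $\D_h$ and $\D_h'$ be the functions belonging to $a$ and $a'$, and let $q'$ maximise $\D_h'$. By Lemma \ref{matching} and \eqref{p}, we have $q'=p/\Lambda+O(\Lambda^{-2})$. For a fixed $\lambda\in(0,1)$, consider $q=q'-\lambda z\Lambda^{-2}\Xi p$. Since $p\cdot\Xi p=0$,
\[
q\cdot\Xi q=-2\lambda z\Lambda^{-3}|\Xi p|^2+O(\Lambda^{-3}).
\]
The gradient of $\D_h'$ vanishes at $q'$, and its Hessian is $O(\Lambda)$ between $q'$ and $q$. Therefore,
\[
\D_h(q)\ge\D_h'(q')+\Lambda^{-3}\left(\left(\pi\lambda|\Xi p|^2-C\lambda^2\right)z^2-C|z|-C\right).
\]
On the other hand, $a$ is optimal. So Theorem \ref{main} and Lemma \ref{matching} give $\D_h(q)\le\D_h'(q')+C\eps^\sigma$. Choosing $\lambda$ small, we conclude that $|z|\le C$. As $e^{-\Lambda}/\delta\to1$, the proof is complete.
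\end{proof}

\end{document}
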